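\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\PSA}{\mathrm{PSAut}}
\newcommand{\PSO}{\mathrm{PSOut}}
\newcommand{\sphere}{\mathbb{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Complements of the BNSR-invariants of the McCool groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 57M07}
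\keywords{BNSR-invariant, McCool group, shelling, finiteness properties}

\begin{abstract}
The McCool groups $\PSA_n$ and $\PSO_n$ consist of the automorphisms and outer automorphisms of $F_n$ that preserve the conjugacy class of every basis element. Ershov and Zaremsky showed that each of their BNSR-invariants $\Sigma^m$ is dense or empty. We prove that for $1\le m\le n-2$ the complement of $\Sigma^m$ has dimension exactly $m(m+2)-1$, independently of $n$, and we identify its top-dimensional part. This determines the finiteness properties of generic coabelian subgroups of every rank. We also prove that a character outside $\Sigma^m$ involves at most $3m$ basis elements, which is optimal. The main tool is a family of shellings of McCullough--Miller space that can be adapted to a given character.
\end{abstract}

\maketitle

\section{Introduction}

To a group $G$ of type $\F_\infty$, the work of Bieri, Neumann, Strebel and Renz \cite{BNS87,BR88,Ren88} attaches open subsets $\Sigma^m(G)\subseteq\Sigma^m(G;\Z)$ of the character sphere $\sphere(G)$, the homotopical and homological \emph{BNSR-invariants}. They govern the finiteness properties of the \emph{coabelian} subgroups of $G$, those containing $[G,G]$. Density of $\Sigma^m(G)$ gives information about kernels of typical maps $G\to\Z$. To understand kernels of typical maps $G\to\Z^k$, one needs to know how large the complement of $\Sigma^m(G)$ is.

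We answer this question for the \emph{McCool groups}. These are the group $\PSA_n$ of automorphisms of $F_n=\langle x_1,\dots,x_n\rangle$ preserving the conjugacy class of every $x_i$, and its image $\PSO_n$ in $\mathrm{Out}(F_n)$. Both are generated by the elements $\alpha_{ij}$, $i\ne j$, where $\alpha_{ij}$ conjugates $x_i$ by $x_j$ and fixes the rest of the basis. Orlandi-Korner \cite{OK00} computed $\Sigma^1(\PSA_n)$, and Zaremsky \cite{Zar18} placed the positive characters in $\Sigma^{n-2}(\PSA_n)\setminus\Sigma^{n-1}(\PSA_n)$. Ershov and Zaremsky \cite[Theorem~1.1]{EZ25} then proved that $\Sigma^{n-2}(\PSA_n)$ and $\Sigma^{n-3}(\PSO_n)$ are dense and that all later invariants are empty. Their proof confines the complements of the dense invariants to finitely many subspheres of codimension one. Ardaiz Gal\'e, Escart\'in Ferrer and Mart\'inez P\'erez \cite{AEM26} have since extended the homological form of this dichotomy to other groups, including pure symmetric automorphism groups of right-angled Artin groups.

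Let $G$ be $\PSA_n$ or $\PSO_n$. For $A\subseteq[n]=\{1,\dots,n\}$, killing the $x_i$ with $i\notin A$ gives a map from $G$ onto the outer McCool group $\PSO_A$ of $\langle x_i\mid i\in A\rangle$. The characters that factor through this map form a subsphere $\sphere_A\subseteq\sphere(G)$ of dimension $|A|(|A|-2)-1$. We call a subsphere \emph{rational} if it is cut out by linear equations with rational coefficients in the values $\chi(\alpha_{ij})$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be $\PSA_n$ or $\PSO_n$, and let $1\le m\le n-2$.
\begin{itemize}
\item[(a)] If $|A|=m+2$, then $\sphere_A$ is disjoint from $\Sigma^m(G;\Z)$.
\item[(b)] There is a finite union $Z$ of rational subspheres of dimension less than $m(m+2)-1$ such that
\[
\sphere(G)\setminus\Sigma^m(G)\subseteq Z\cup\bigcup_{|A|=m+2}\sphere_A.
\]
\end{itemize}
Hence the complements of $\Sigma^m(G)$ and $\Sigma^m(G;\Z)$ have dimension exactly $m(m+2)-1$.
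\end{theorem}

\begin{remark}~
\begin{itemize}
\item[(i)] Since $\Sigma^m(G)$ is empty for $m>n-2$, the dimension of the complement is now known for all $m$ and $n$. For the last dense invariants, $\Sigma^{n-2}(\PSA_n)$ and $\Sigma^{n-3}(\PSO_n)$, the codimensions are $n$ and $2n-3$.
\item[(ii)] The theorem is not a complete computation of the invariants. The set $Z$ cannot be omitted (Remark~\ref{rmk:Z}), and we do not decide for every point of $Z$ whether it lies in $\Sigma^m(G)$.
\end{itemize}
\end{remark}

Define the \emph{rank} of a coabelian subgroup $K\le G$ to be the rank of the free abelian group $K/[G,G]$. We say that a property holds for \emph{generic} $K$ of rank $c$ if it holds whenever the span of $K/[G,G]$ lies in a certain non-empty Zariski open set of $c$-dimensional subspaces of $H_1(G;\Q)$.

\begin{corollary}\label{cor:coabelian}
Let $G$ be $\PSA_n$ or $\PSO_n$ with $n\ge3$, let $0\le c<\dim H_1(G;\Q)$, and put $m=\lfloor\sqrt{c+1}\rfloor-1$. Then a generic coabelian subgroup of rank $c$ is of type $\F_m$, and no coabelian subgroup of rank $c$ is of type $\FP_{m+1}$.
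\end{corollary}

The theorem of Ershov and Zaremsky corresponds to the largest value of $c$.

Our method also gives a criterion that depends only on which values $\chi(\alpha_{ij})$ vanish. Let $\Gamma_\chi$ be the graph on $[n]$ in which $i$ and $j$ are adjacent when $\chi(\alpha_{ij})\ne0$ or $\chi(\alpha_{ji})\ne0$.

\begin{theorem}\label{thm:support}
Let $G$ be $\PSA_n$ or $\PSO_n$, and let $\chi$ be a non-zero character of $G$.
\begin{itemize}
\item[(a)] If the components of $\Gamma_\chi$ have $s_1,\dots,s_k$ vertices, then $[\chi]\in\Sigma^m(G)$ for all $m<\sum_l\lfloor s_l/2\rfloor$.
\item[(b)] If $[\chi]\notin\Sigma^m(G)$, then $\Gamma_\chi$ has at most $3m$ non-isolated vertices, and at most $2m(2m+1)$ of the values $\chi(\alpha_{ij})$ are non-zero.
\end{itemize}
The bound in (a) is optimal for every list of sizes $s_l\ge3$ of the non-trivial components. In particular, the bound $3m$ is attained whenever $n\ge3m$.
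\end{theorem}

Part (b) answers \cite[Question~5.2(c)]{EZ25} affirmatively.

\medskip

Theorem~\ref{thm:main}(a) follows quickly from the emptiness results of \cite{EZ25} by a retraction argument, of the kind used for pure braid groups in \cite{Zar17}. The substance of the paper is part (b). As in \cite{EZ25,AEM26}, we combine the action on McCullough--Miller space \cite{MM96} with a criterion from \cite{MMV98}. Those papers consider characters that are non-zero on every non-trivial stabilizer, whereas our characters may kill a great many stabilizers. We therefore need to control the subcomplex on which a given character survives, and we do so with a shelling that depends on the character. That the underlying Whitehead poset is shellable is due to Brady, McCammond, Meier and Miller \cite{BMMM01}, whose ordering uses a fixed root. In our orderings the root moves as a tree is explored, and it may be an edge; the latter feature was suggested by Farmer's theorem on injective words \cite{Far79}. The outcome is a sufficient condition for lying in $\Sigma^m$ that applies to all characters (Theorem~\ref{thm:criterion}). A separate extremal argument then yields the number $m(m+2)$.

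\medskip

Section~\ref{sec:prelim} collects the background. We prove Theorem~\ref{thm:main}(a) in Section~\ref{sec:outside}, and Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:coabelian} in Section~\ref{sec:inside}. Theorem~\ref{thm:support} is proved in Section~\ref{sec:support}.

\section{Preliminaries}\label{sec:prelim}

\subsection{BNSR-invariants}

A \emph{character} is a homomorphism $\chi\colon G\to\R$, and $\sphere(G)$ is the set of classes $[\chi]$ of non-zero characters up to positive scaling. We use the invariants only through the results below, in which all groups are of type $\F_\infty$.

\begin{theorem}[{\cite{Ren88,BR88}}]\label{thm:finiteness}
A coabelian subgroup $K\le G$ is of type $\F_m$ (respectively $\FP_m$) if and only if $\Sigma^m(G)$ (respectively $\Sigma^m(G;\Z)$) contains every $[\chi]$ with $\chi(K)=0$.
\end{theorem}

\begin{theorem}[{\cite[Corollary~2.8]{Mei97}}]\label{thm:retract}
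Let $\pi\colon G\to Q$ be a split epimorphism and $\chi$ a non-zero character of $Q$. If $[\chi\circ\pi]\in\Sigma^m(G)$, then $[\chi]\in\Sigma^m(Q)$.
\end{theorem}

The homological analog also holds. Indeed, the monoid $\{\chi\ge0\}$ is a retract of $\{\chi\circ\pi\ge0\}$, and type $\FP_m$ passes to retracts by the Bieri--Eckmann criterion.

The next statement is a special case of a theorem of Meinert. It uses the fact that $\Sigma^m(\Z^k)$ is the whole sphere.

\begin{theorem}[{\cite[Theorem~3.2]{MMV98}}]\label{thm:action}
Let $Y$ be an $(m-1)$-connected $G$-CW-complex with finitely many orbits of cells. If every cell stabilizer is a finitely generated free abelian group on which $\chi$ is non-zero, then $[\chi]\in\Sigma^m(G)$.
\end{theorem}

\subsection{McCool groups}

We write $\alpha_{ij}$ also for the image of $\alpha_{ij}$ in $\PSO_n$. For $I\subseteq[n]\setminus\{j\}$ put $\alpha_{I,j}=\prod_{i\in I}\alpha_{ij}$. By McCool's presentation \cite{McC86}, a character of $\PSA_n$ may take arbitrary values on the $\alpha_{ij}$. It descends to $\PSO_n$ exactly when it kills every $\alpha_{[n]\setminus\{j\},j}$. Recording a character by its \emph{columns} $\chi_j=(\chi(\alpha_{ij}))_i$, we get
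\[
\Hom(\PSO_n,\R)=V=\bigoplus_{j=1}^nV_j,\qquad V_j=\Big\{y\in\R^n\ \Big|\ y_j=0,\ \sum_iy_i=0\Big\}.
\]
We write $y(I)=\sum_{i\in I}y_i$, so that $\chi(\alpha_{I,j})=\chi_j(I)$. The characters factoring through $\PSO_A$ form the subspace
\[
V[A]=\bigoplus_{j\in A}\{y\in V_j\mid\supp(y)\subseteq A\}.
\]

\begin{lemma}\label{lem:split}~
\begin{itemize}
\item[(a)] Let $A_1,\dots,A_k\subseteq[n]$ be disjoint sets of size at least $2$. The natural maps $\PSA_n\to\prod_l\PSA_{A_l}$, $\PSA_n\to\prod_l\PSO_{A_l}$ and $\PSO_n\to\prod_l\PSO_{A_l}$ are split epimorphisms.
\item[(b)] There is a split epimorphism $\rho\colon\PSO_{n+1}\to\PSA_n$ with $\rho(\alpha_{ij})=\alpha_{ij}$ and $\rho(\alpha_{i,n+1})=1$ for $i,j\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first map is split by letting each factor act on its own basis elements. Every element of $\PSO_r$, $r\ge2$, has a representative fixing $x_1$, unique up to conjugation by powers of $x_1$. Exactly one of these representatives is killed by the character dual to $\alpha_{21}$. The representatives so chosen form a subgroup, so $\PSA_r\to\PSO_r$ splits. Hence the second map splits. It factors through the third, which therefore splits too.

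(b) Choose a representative fixing $x_{n+1}$ and then kill $x_{n+1}$. The result does not depend on the choice. A section is given by extending automorphisms so as to fix $x_{n+1}$.
\end{proof}

For a character $\chi$ of $\PSA_n$ we put $\widehat\chi=\chi\circ\rho$. This identifies $\Hom(\PSA_n,\R)$ with the space of characters of $\PSO_{n+1}$ whose last column is zero.

\subsection{McCullough--Miller space}

Throughout, $T$ and $T'$ denote trees with vertex set $[n]$. The \emph{branches} of $T$ at $j$ are the vertex sets of the components of $T\setminus\{j\}$. Let $H(T)\le\PSO_n$ be generated by all $\alpha_{I,j}$ with $j\in[n]$ and $I$ a branch at $j$.

A \emph{triple} is a sequence $\tau=(a,j,b)$ of distinct indices. We identify it with the homomorphism $\PSO_n\to\Z$ sending $\alpha_{aj}$ to $1$, $\alpha_{bj}$ to $-1$, and the other generators to $0$. Let $B(T)$ be the set of triples $(a,j,b)$ such that $j$ lies on the path from $a$ to $b$ in $T$. Triples outside $B(T)$ vanish on $H(T)$.

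\begin{theorem}[{\cite{MM96}; see \cite[Sections~4.2--4.4]{EZ25}}]\label{thm:MM}
The group $H(T)$ is abelian. As an abelian group it is presented by the above generators and the $n$ relations $\prod_I\alpha_{I,j}=1$, where $I$ runs over the branches at $j$. Moreover, there is a finite intersection-closed family $\calH$ of subgroups of $\PSO_n$ such that:
\begin{itemize}
\item[(i)] the maximal members of $\calH$ are the groups $H(T)$;
\item[(ii)] $H(T)\cap\ker\tau\in\calH$ for all $\tau\in B(T)$;
\item[(iii)] the order complex $X$ of the poset of all cosets $gH$ with $H\in\calH$ is contractible.
\end{itemize}
\end{theorem}

The complex $X$ is the \emph{McCullough--Miller space}. In \cite{EZ25} the family $\calH$ is indexed by the Whitehead poset. Our trees are the maximal elements of that poset, with the unlabeled vertices suppressed, and the groups in (ii) come from single foldings.

Suppose that $a$ and $b$ are distinct neighbors of $j$ in $T$. Replacing the edge $ja$ by $ba$ gives a tree $T'$, and we call this operation a \emph{slide}. It merges two branches at $j$, divides one branch at $b$, and changes no other branch. This gives the following.

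\begin{observation}\label{obs:slide}
If $\tau$ has middle entry $j$ and one outer entry in each of the two merged branches, then $H(T)\cap\ker\tau\le H(T')$.
\end{observation}

\section{Characters outside the BNSR-invariants}\label{sec:outside}

We begin with the easy half of Theorem~\ref{thm:main}. Put $d(\PSA_r)=r-1$ for $r\ge2$ and $d(\PSO_r)=r-2$ for $r\ge3$.

\begin{proposition}\label{prop:outside}
Let $Q_1,\dots,Q_k$ be non-trivial McCool groups and let $m=\sum_ld(Q_l)$. If $G$ is a McCool group and $G\to Q=\prod_lQ_l$ is a split epimorphism, then $\Sigma^m(G;\Z)$ contains no class of a character factoring through $Q$.
\end{proposition}

\begin{proof}
Each $Q_l$ has a finite classifying space of dimension $d(Q_l)$, non-zero Euler characteristic, and an automorphism negating all characters; see \cite[Sections~2 and~3]{EZ25}. The same then holds for $Q$, with dimension $m$. By \cite[Proposition~3.1 and Remark~3.2]{EZ25}, these properties imply $\Sigma^m(Q;\Z)=\emptyset$. Now apply the homological form of Theorem~\ref{thm:retract}.
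\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Proposition~\ref{prop:outside} to $G\to\PSO_A$, which splits by Lemma~\ref{lem:split}.
\end{proof}

\begin{remark}\label{rmk:Z}
For $m\ge2$ and $n\ge m+4$, the quotient $\PSO_{m+1}\times\PSO_3$ gives a sphere of dimension $m^2+1$ outside $\Sigma^m(G;\Z)$. This sphere is not contained in the union of the $\sphere_A$ with $|A|=m+2$.
\end{remark}

\section{Characters inside the BNSR-invariants}\label{sec:inside}

We now turn to Theorem~\ref{thm:main}(b). We first state our criterion, then construct the shellings needed to prove it, and finally deduce the dimension bound. Until the last step we work only with $\PSO_n$, $n\ge3$.

\subsection{The weight of a character}

Call a subspace $U\subseteq V$ \emph{graded} if $U=\bigoplus_jU_j$ with $U_j\subseteq V_j$. For $\chi\in V$, put
\[
U(\chi)=\{\psi\in V\mid\psi(\alpha_{I,j})=0\text{ whenever }\chi(\alpha_{I,j})=0\}.
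\]
This is a rational graded subspace containing $\chi$. Only finitely many subspaces of $V$ have this form.

\begin{definition}[Weight]\label{def:weight}
Let $U$ be graded. A \emph{$U$-set} is a set $\{j\}\cup\supp(y)$ with $0\ne y\in U_j$; it has at least three elements. Given a sequence $E_1,\dots,E_r$ of $U$-sets, let $N_l=E_l\setminus(E_1\cup\dots\cup E_{l-1})$. The \emph{weight of the $l$th term} is
\[
\lfloor|N_l|/2\rfloor\ \text{ if }N_l=E_l,\qquad\lceil|N_l|/2\rceil\ \text{ if }N_l\ne E_l.
\]
The \emph{weight} $\wt(U)$ is the largest total weight of such a sequence.
\end{definition}

Note that a term has positive weight whenever $N_l\ne\emptyset$.

\begin{theorem}\label{thm:criterion}
Let $\chi$ be a character of $\PSO_n$ and let $m\ge1$. If $\wt(U(\chi))>m$, then $[\chi]\in\Sigma^m(\PSO_n)$.
\end{theorem}

For example, a generic $\chi$ has $U(\chi)=V$. The sets $\{1,2,i\}$ with $3\le i\le n$ have total weight $n-2$, so we recover the density of $\Sigma^{n-3}(\PSO_n)$.

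\subsection{Shellings and the living subcomplex}

\begin{definition}[Shelling]
A \emph{shelling} consists of a total order on the trees with vertex set $[n]$ and, for each tree $T$, a set $D(T)\subseteq B(T)$, such that:
\begin{itemize}
\item[(S0)] the map $H(T)\to\Z^{D(T)}$ given by the triples in $D(T)$ is surjective;
\item[(S1)] if $D(T)\subseteq B(T')$, then $T\le T'$;
\item[(S2)] for every $\tau\in D(T)$ there is $T'<T$ with $H(T)\cap\ker\tau\le H(T')$.
\end{itemize}
We denote the kernel of the map in (S0) by $L(T)$.
\end{definition}

\begin{proposition}\label{prop:living}
Let $\chi\ne0$ and $m\ge1$. Suppose there is a shelling in which every tree $T$ with $\chi(L(T))=0$ satisfies $|D(T)|>m$. Then $[\chi]\in\Sigma^m(\PSO_n)$.
\end{proposition}

\begin{proof}
Let $Y\subseteq X$ be the \emph{living subcomplex}, spanned by the cosets $gH$ with $\chi(H)\ne0$. It has finitely many orbits of simplices, and the stabilizer of a simplex $gH_0\subset\dots\subset gH_p$ is $gH_0g^{-1}$. By Theorem~\ref{thm:action}, it suffices to show that $Y$ is $(m-1)$-connected.

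For a vertex $C$ of $X$, let $X_C$ be the subcomplex spanned by the cosets contained in $C$. It is a cone with apex $C$. We build $X$ from $Y$ by going through the trees $T$ in increasing order, and attaching $X_C$ for every coset $C$ of $H(T)$. For fixed $T$ these complexes are disjoint. We will show that each is attached along an $(m-1)$-connected subcomplex $\partial X_C$. Then the pair $(X,Y)$ is $m$-connected, and the result follows since $X$ is contractible.

A \emph{wall of type} $\tau\in D(T)$ is a set $\{g\in C\mid\tau(g)=c\}$ with $c\in\Z$. Let $C'$ be a coset of $H(T')$ with $T'<T$. By (S1), some $\tau\in D(T)$ is constant on $C'$, so $C\cap C'$ lies in a wall. Conversely, every wall lies in such a coset $C'$ by (S2). Therefore
\[
\partial X_C=(X_C\cap Y)\cup\bigcup_{W\text{ a wall}}X_W.
\]

We compute the nerve of this cover. For $J\subseteq D(T)$, let $H_J\in\calH$ be the subgroup of $H(T)$ killed by $J$. Distinct walls of the same type are disjoint. If we choose one wall of each type in $J$, then by (S0) their intersection is a coset $C_J$ of $H_J$; for $J=\emptyset$ we take $C_J=C$. The corresponding complexes $X_W$ intersect in the cone $X_{C_J}$. The complex $X_{C_J}\cap Y$ is a cone with apex $C_J$ if $\chi(H_J)\ne0$, and is empty otherwise. By the nerve theorem, $\partial X_C$ is thus homotopy equivalent to the nerve.

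Let $\Delta_J$ be the join of $|J|$ copies of the discrete set $\Z$, indexed by $J$. It is $(|J|-2)$-connected, where the empty complex counts as $(-2)$-connected. The nerve is the subcomplex of a cone $o*\Delta_{D(T)}$ consisting of $\Delta_{D(T)}$ and those simplices $o*\sigma$ for which the set $J$ of types of $\sigma$ satisfies $\chi(H_J)\ne0$.

If $\chi(L(T))\ne0$, then the nerve is the whole cone and is contractible. Otherwise, the restriction of $\chi$ to $H(T)$ is a linear combination, with non-zero coefficients, of a unique subset $\Lambda\subseteq D(T)$. In this case $\chi(H_J)=0$ if and only if $\Lambda\subseteq J$. So the nerve is the join of $\Delta_{D(T)\setminus\Lambda}$ with the $(|\Lambda|-1)$-skeleton of $o*\Delta_\Lambda$. That skeleton is $(|\Lambda|-2)$-connected, so the join is $(|D(T)|-2)$-connected. By hypothesis, $|D(T)|-2\ge m-1$.
\end{proof}

\subsection{A family of shellings}

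We will explore a tree by locating its vertices $1,2,\dots,n$ in turn. Each vertex has a preferred position, and trees are ordered by how far their vertices are from these positions. The following notion keeps track of what has been seen.

\begin{definition}[Frame]
A \emph{frame} is a tree $R$ on a subset $P\subseteq[n]$, with a label $\ell(e)\in[n]$ on each edge $e$, such that the path between any two distinct vertices $a,b$ contains an edge of label at most $\max\{a,b\}$. A tree $T$ \emph{extends} $R$ if the smallest subtree of $T$ containing $P$ is a subdivision of $R$ in which every vertex inserted into an edge $e$ is greater than $\ell(e)$.
\end{definition}

Consider a word $w$ whose letters are distinct positive integers. A \emph{record} of $w$ is a letter smaller than all later letters. The records form an increasing subsequence $r_1<\dots<r_h$ ending with the last letter. Put $\omega(w)=\sum_i2^{-r_i}$, which is $0$ for the empty word.

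\begin{observation}\label{obs:records}
Every increasing subsequence $a_1<\dots<a_p$ of $w$ other than the sequence of records satisfies $\sum_i2^{-a_i}<\omega(w)$. In particular, deleting a record decreases $\omega$.
\end{observation}

\begin{proof}
This is clear for a proper initial segment of the records. Otherwise, take the first $i$ with $a_i\ne r_i$. The record $r_i$ is the smallest letter after $r_{i-1}$ (or of $w$, if $i=1$). So $a_i>r_i$, and $\sum_{i'\ge i}2^{-a_{i'}}<2^{-r_i}$.
\end{proof}

A \emph{strategy} is a rule assigning a \emph{target} to each pair $(v,R)$, where $2\le v\le n$ and $R$ is a frame containing $1,\dots,v-1$ but not $v$. The target must be a vertex of $R$, or an edge of $R$ with label less than $v$. When measuring distances in $R$, we give edges length $1$ and represent an edge by its midpoint.

Fix a strategy and a tree $T$. We define frames $R_v=R_v(T)$ extended by $T$, with vertex sets $P_v\supseteq\{1,\dots,v\}$, and we \emph{mark} some triples along the way. Let $R_1$ be the single vertex $1$. If $v\in P_{v-1}$, then step $v$ is skipped and $R_v=R_{v-1}$. Otherwise, consider the target of $(v,R_{v-1})$. Call the smallest subtree of $T$ containing $P_{v-1}$ the \emph{hull}, and call the vertex $k$ of the hull nearest to $v$ the \emph{foot}. There are three cases.

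\smallskip
\textbf{Case 1: $k\in P_{v-1}$.} Add an edge $kv$ with label $v$. If $k$ is not the target, let $kc$ be the first edge of $R_{v-1}$ on the way from $k$ to the target, and mark $(c,k,v)$. Let $w$ be the empty word.

\smallskip
\textbf{Case 2: $k$ is inserted into an edge $pq$ that is not the target.} Let $p$ be the endpoint nearer to the target, and put $r_0=p$. Let $w$ list the vertices after $r_0$ on the path in $T$ from $r_0$ to $k$, and let $r_1,\dots,r_h=k$ be its records. Replace $pq$ by the path $r_0,r_1,\dots,r_h,q$, giving $r_{i-1}r_i$ the label $r_i$ and $kq$ the label $\ell(pq)$. If $k\ne v$, also add an edge $kv$ with label $v$.

\smallskip
\textbf{Case 3: $k$ is inserted into the target edge $pq$.} Put $r_0=v$, and define $w$ and $r_1,\dots,r_h$ from the path from $r_0$ to $k$ as in Case~2. Thus $h=0$ if $k=v$. Replace $pq$ by edges $pk$ and $kq$, both labeled $\ell(pq)$. Add the path $r_0,r_1,\dots,r_h=k$, giving $r_{i-1}r_i$ the label $r_i$.

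\smallskip
In Cases 2 and 3, mark $(r_0,r_i,z)$ for every $1\le i\le h$ and every neighbor $z\ne r_{i-1}$ of $r_i$ in $R_v$.

The \emph{cost} of the step is the pair $c_v=(\delta,\omega(w))$, where $\delta$ is the distance in $R_{v-1}$ from the target to $k$ in Case~1, and to the edge $pq$ in Cases 2 and 3. Costs are ordered lexicographically. We call $v$ \emph{free} if step $v$ is performed and has cost $(0,0)$. This means that either the foot is the target vertex, or $v$ itself is inserted into the target edge. Let $D(T)\subseteq B(T)$ be the set of all marked triples.

\begin{lemma}\label{lem:frames}
Each $R_v(T)$ is a frame extended by $T$. If $T'$ also extends $R_v(T)$, then $T$ and $T'$ have the same frames and costs up to step $v$.
\end{lemma}

\begin{proof}
We use induction on $v$, and may assume that step $v$ is performed. Vertices outside $P_{v-1}\cup\{v\}$ exceed $v$, and the vertices of $T$ strictly between $r_{i-1}$ and $r_i$ exceed $r_i$. So $T$ satisfies the extension condition for $R_v$.

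The frame condition is clear in Case~1. In Cases 2 and 3 it persists for two old vertices, since the label $\ell(pq)$ still occurs between $p$ and $q$. Next, for $i\ge1$ we have $v\le r_i$ and $\ell(pq)<r_i$. A path starting at $r_i$ either begins with the edge labeled $r_i$, or ends at some $r_{i'}$ with the edge labeled $r_{i'}$, or uses an edge labeled $v$ or $\ell(pq)$. Each possibility gives the required label. Finally, if $v$ is not among $r_1,\dots,r_h$, then a path from $v$ to an old vertex uses the label $v$ in Case~2, and the label $\ell(pq)<v$ in Case~3.

Suppose $T'$ extends $R_v(T)$. In Cases 2 and 3, the new vertices on the path from $p$ to $q$ exceed $\ell(pq)$, and the labels on this path are at least $\ell(pq)$. So in all cases $T'$ extends $R_{v-1}(T)$, and the earlier steps agree by induction. At step $v$, the tree $T'$ has the same target and the same foot as $T$. Its vertices strictly between $r_{i-1}$ and $r_i$ exceed $r_i$, so its word has the same records.
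\end{proof}

Fix any total order on frames. Order the trees lexicographically by the sequences $(c_2,R_2,\dots,c_n,R_n)$, with $c_v=(0,0)$ for skipped steps. This is a total order because the underlying tree of $R_n(T)$ is $T$.

Let $\Theta_j$ be the graph whose vertices are the branches of $T$ at $j$, with an edge between the branches of $a$ and $b$ for each $(a,j,b)\in D(T)$. A \emph{block at $j$} is the union of the branches in one component of $\Theta_j$. Thus $\alpha_{I,j}$ lies in $H(T)$ and is killed by $D(T)$ for every block $I$ at $j$.

\begin{lemma}\label{lem:blocks}~
\begin{itemize}
\item[(a)] $|D(T)|$ is the number of vertices in $\{2,\dots,n\}$ that are not free.
\item[(b)] Each $\Theta_j$ is a forest.
\item[(c)] If $v$ is free with target vertex $j$, then the block at $j$ containing $v$ is disjoint from $P_{v-1}$. In particular, its least element is $v$.
\item[(d)] If $v$ is free with target edge $pq$, then the block at $v$ containing $p$ meets $P_{v-1}$ exactly in the vertices of $R_{v-1}$ on the $p$-side of $pq$.
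\end{itemize}
\end{lemma}

\begin{proof}
If $v$ is free, then step $v$ adds only $v$ and marks nothing. Every other step marks as many triples as it adds vertices. This proves (a).

For $j\in P_v$, the branches at $j$ meeting $P_v$ correspond to the edges of $R_v$ at $j$. We follow $\Theta_j$ as these branches appear. At the step that adds $j$, the branches present are joined in a star. The one exception is when $j$ is free with an edge as target, in which case there are two branches and they are not joined. Afterwards $\Theta_j$ changes only in Case~1 with foot $j$. Such a step creates one branch, which is left isolated if $v$ is free and is joined to one existing branch otherwise. So no cycle is created, and two existing components are never joined. This gives (b), (c) and (d).
\end{proof}

\begin{proposition}\label{prop:shelling}
For every strategy, the above order and the sets $D(T)$ form a shelling.
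\end{proposition}

\begin{proof}
On a forest, the differences of an integer-valued function along the edges can be prescribed arbitrarily. So (S0) follows from Lemma~\ref{lem:blocks}(b).

\smallskip
\emph{Proof of (S1).} Suppose $T'\ne T$ and $D(T)\subseteq B(T')$. Let $v$ be least with $R_v(T)\ne R_v(T')$. By Lemma~\ref{lem:frames} the earlier costs agree, so it suffices to prove $c_v(T')>c_v(T)$. We use primes for the data of step $v$ in $T'$. The cost $(0,0)$ determines the new frame, so we may assume that $v$ is not free in $T$.

Suppose $T$ is in Case~1. As $(c,k,v)\in B(T')$, the vertex $k$ lies on the path from $c$ to $k'$ in $T'$. Since the frames differ, $k'\ne k$. So $k'$ lies beyond $k$ as seen from the target, and $\delta'>\delta$.

Suppose $T$ is in Case~2. As $(p,k,q)\in B(T')$, the vertex $k$ is inserted into $pq$ in $T'$ as well. As $k=v$ or $(p,k,v)\in B(T')$, it lies on the path from $p$ to $k'$. Hence either $\delta'>\delta$, or $k'$ is inserted into $pq$.

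Suppose $T$ is in Case~3. Then $\delta=0$, so again either $\delta'>\delta$, or $k'$ is inserted into $pq$. In the latter event, the triples $(v,k,p),(v,k,q)\in B(T')$ show that $k$ lies on the path from $v$ to $k'$.

It remains to treat Cases 2 and 3 when $k'$ is inserted into $pq$. Then $\delta'=\delta$ and $r_0'=r_0$, and $k=r_h$ occurs in $w'$. The triples $(r_0,r_i,r_{i+1})\in B(T')$ show that $r_1,\dots,r_h$ is a subsequence of $w'$. It is not the sequence of records of $w'$, since the frames differ. Observation~\ref{obs:records} gives $\omega(w')>\omega(w)$.

\smallskip
\emph{Proof of (S2).} Let $\tau$ be marked at step $v$. We will find a slide that merges the two branches joined by $\tau$, such that the new tree $T'$ extends $R_{v-1}(T)$ and has smaller cost at step $v$. This suffices by Observation~\ref{obs:slide} and Lemma~\ref{lem:frames}.

In Case~1 we have $\tau=(c,k,v)$. Let $a$ and $b$ be the neighbors of $k$ in $T$ towards $v$ and $c$, respectively. If $kc$ is not the target, replace $ka$ by $ba$. The hull is unchanged and the foot moves to $b$, so $\delta$ decreases. If $kc$ is the target, replace $kb$ by $ab$. This inserts $a$ into $kc$, which is allowed because $a\ge v>\ell(kc)$. The new foot is $a$, and $\delta$ drops from $1/2$ to $0$.

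In Cases 2 and 3 we have $\tau=(r_0,r_i,z)$. Let $a$ and $b$ be the neighbors of $r_i$ in $T$ towards $z$ and $r_0$, respectively, and replace $r_ia$ by $ba$. The effect on the hull is as follows.
\begin{itemize}
\item In Case~2, the hull is unchanged if $i=h$ and $z=v$. Otherwise it loses the inserted vertex $r_i$.
\item In Case~3, the hull is unchanged if $i<h$. If $i=h$, then $b$ is inserted into $pq$, which is allowed because $b\ge v>\ell(pq)$.
\end{itemize}
So $T'$ extends $R_{v-1}(T)$. Its foot is $k$ if $i<h$, and $b$ if $i=h$. If the new foot is $p$, which can happen only in Case~2, then $\delta$ decreases. Otherwise $\delta$ is unchanged and $w'$ is obtained from $w$ by deleting the record $r_i$, so $\omega$ decreases.
\end{proof}

\subsection{Proof of the criterion}

We now choose a strategy that suits the character.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $U=U(\chi)$. Choose $U$-sets $E_l=\{j_l\}\cup\supp(y^l)$, $1\le l\le r$, of total weight greater than $m$, with all $N_l$ non-empty. Renumber the indices so that $N_1$ comes first, then $N_2$, and so on, and so that $j_l$ is the least element of $N_l$ whenever $j_l\in N_l$. Define the target of $(v,R)$ as follows.
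\begin{itemize}
\item If $v\in N_l\setminus\{j_l\}$, the target is the vertex $j_l$. Note that $j_l<v$.
\item Suppose $v=j_l\in N_l$, and the restriction $y'$ of $y^l$ to $\{1,\dots,v-1\}$ is non-zero with sum zero. Then the target is an edge of label less than $v$ such that $y'$ has non-zero sum on each side of it.
\item In all other cases, the target is the vertex $1$.
\end{itemize}
To see that the required edge exists, contract all edges of $R$ with label at least $v$. By the frame condition, the vertices $1,\dots,v-1$ remain distinct. If $y'$ had sum zero on both sides of every remaining edge, it would vanish at every vertex.

Consider the resulting shelling, and let $T$ satisfy $\chi(L(T))=0$. By Proposition~\ref{prop:living} and Lemma~\ref{lem:blocks}(a), it suffices to show for each $l$ that the number of non-free vertices in $N_l\setminus\{1\}$ is at least the weight of the $l$th term.

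Write $j=j_l$, $y=y^l$ and $M=N_l\setminus\{j\}$, and let $f$ be the number of free vertices in $M$. For every block $I$ at $j$ we have $\alpha_{I,j}\in L(T)$, so $\chi(\alpha_{I,j})=0$. Since $y\in U_j$, it follows that
\begin{equation}\label{eq:block}
y(I)=0\quad\text{for every block $I$ at $j$.}
\end{equation}
For free $v\in M$, let $I_v$ be the block at $j$ containing $v$. Its least element is $v$ by Lemma~\ref{lem:blocks}(c). So these blocks are distinct, and $I_v\cap\supp(y)\subseteq M$. Since $y_v\ne0$, equation \eqref{eq:block} shows that $I_v$ contains at least two elements of $M$. Thus $|M|\ge2f$, and $M$ has at least $\lceil|M|/2\rceil$ non-free vertices. This number equals the weight of the term if $j\notin N_l$ or if $N_l=E_l$.

Now suppose $j\in N_l\ne E_l$, so that $j\ne1$ and the weight is $\lceil(|M|+1)/2\rceil$. If $|M|>2f$, then $M$ already has this many non-free vertices. If $|M|=2f$, we must show that $j$ is not free. In this case the blocks $I_v$ cover $M$, so $y(M)=0$. Hence the restriction $y'$ of $y$ to $\{1,\dots,j-1\}$ has sum zero, and it is non-zero because $N_l\ne E_l$.

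If $j$ were free, its target would therefore be an edge $pq$ chosen by the second rule. Let $I$ be the block at $j$ containing $p$. As $p\in P_{j-1}$, Lemma~\ref{lem:blocks}(c) shows that $I$ differs from every $I_v$, so $I\cap M=\emptyset$. By Lemma~\ref{lem:blocks}(d), $y(I)$ is the sum of $y'$ on the $p$-side of $pq$. This sum is non-zero, contradicting \eqref{eq:block}.
\end{proof}

\subsection{Proof of the dimension bound}

It remains to bound the dimension of a graded subspace $U$ in terms of its weight. For $A\subseteq[n]$ put $U[A]=U\cap V[A]$, so the $U[A]$-sets are the $U$-sets contained in $A$. Let $S(U)$ be the union of all $U$-sets.

Call $A$ \emph{connected} if it is the union of a non-empty sequence of $U$-sets in which each set after the first meets an earlier one. The maximal connected sets partition $S(U)$, and we call them the \emph{components} of $U$. If $A$ is a component, then $U[A]_j=U_j$ for all $j\in A$.

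\begin{observation}\label{obs:extend}~
\begin{itemize}
\item[(a)] If $i\in S(U)$, then $\wt(U[[n]\setminus\{i\}])\le\wt(U)-1$.
\item[(b)] If $A'\subseteq A$ are connected, then $2\wt(U[A])-|A|\ge2\wt(U[A'])-|A'|$.
\end{itemize}
\end{observation}

\begin{proof}
For (a), append a $U$-set containing $i$ to an optimal sequence for the smaller space. For (b), take an optimal sequence for $U[A']$ and prolong it until its union is $A'$. As long as the union is smaller than $A$, connectedness provides a $U$-set in $A$ that meets the union without being contained in it. Appending this set increases the weight by at least half the number of new indices.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $A$ be connected and $u\ge1$. Suppose that $u=1$, or that $\dim U[A]_j\ge u$ for all $j\in A$. Then $2\wt(U[A])\ge|A|+u-2$.
\end{lemma}

\begin{proof}
Any $U$-set $E\subseteq A$ satisfies $2\wt(U[E])\ge|E|-1$, so the case $u=1$ follows from Observation~\ref{obs:extend}(b).

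For $u\ge2$ we use induction on $|A|$, and may assume $U=U[A]$. For distinct $i,j\in A$, some non-zero vector of $U_j$ vanishes at $i$. So $A$ has a proper connected subset. Let $C$ be a maximal one, and put $Q=A\setminus C$.

If $|Q|=1$, then $\dim U[C]_j\ge u-1$ for all $j\in C$. By Observation~\ref{obs:extend}(a) and induction,
\[
2\wt(U)\ge2\wt(U[C])+2\ge|C|+(u-1)=|A|+u-2.
\]

Now let $|Q|\ge2$. By maximality of $C$, every $U$-set meeting both $C$ and $Q$ contains $Q$. We claim that for $j\in Q$, every $y\in U_j$ vanishes on $C$. Pick $i\in Q\setminus\{j\}$ and a non-zero $z\in U_j$ with $z_i=0$. The $U$-set of $z$ contains $j$ and misses $i$, so $z$ vanishes on $C$. Hence $z_{i'}\ne0$ for some $i'\in Q\setminus\{j\}$. The vector $y-(y_{i'}/z_{i'})z$ vanishes at $i'$, so by the same reasoning it vanishes on $C$. This proves the claim.

By the claim, $U[Q]\ne0$, and any component $A'$ of $U[Q]$ satisfies $U[A']_j=U_j$ for all $j\in A'$. Induction gives $2\wt(U[A'])\ge|A'|+u-2$, and Observation~\ref{obs:extend}(b) finishes the proof.
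\end{proof}

\begin{proposition}\label{prop:extremal}
Let $U$ be graded with $\wt(U)\le m$, where $m\ge1$. Then $\dim U\le m(m+2)$. If equality holds, then $U=V[A]$ for some $A$ with $|A|=m+2$.
\end{proposition}

\begin{proof}
We may assume $U\ne0$, and we use induction on $m$. If $m=1$, then any $U$-set $E$ has exactly three elements and contains every other $U$-set. Thus $U$ lies in the $3$-dimensional space $V[E]$.

Let $m\ge2$. Choose a component $A$ of $U$, and an index $i\in A$ with $u=\dim U_i$ as small as possible. Lemma~\ref{lem:connected} gives $|A|+u\le2m+2$, also when $u=0$. The space $U'=U[[n]\setminus\{i\}]$ is obtained from $U$ by discarding $U_i$ and imposing the equation $y_i=0$ on $U_j$ for each $j\in A\setminus\{i\}$. Hence
\[
\dim U/U'\le u+|A|-1\le2m+1.
\]
By Observation~\ref{obs:extend}(a) we have $\wt(U')\le m-1$, so $\dim U'\le m^2-1$. This proves the inequality.

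Suppose equality holds. Then $\dim U/U'=2m+1$, and $U'=V[A']$ with $|A'|=m+1$. Put $N=S(U)\setminus A'$. If $|N|=1$, then $U\subseteq V[A'\cup N]$, and these spaces have the same dimension. We assume $|N|\ge2$ and derive a contradiction.

The three-element subsets of $A'$ containing a fixed pair form a sequence of $U$-sets with union $A'$ and weight $m-1$. Let $E$ be a $U$-set not contained in $A'$. Since $\wt(U)\le m$, appending $E$ to this sequence must add weight exactly $1$, and $E$ must contain $N$. In particular, for any $j$ and any $a\in N\setminus\{j\}$, every vector of $U_j$ vanishing at $a$ lies in $U'_j$. So $\dim U_j/U'_j\le1$ for all $j$.

If $|N|\ge3$, then the weight condition forces $E=N$ and $|N|=3$. This gives $\dim U/U'\le3<2m+1$, which is impossible.

If $|N|=2$, then $2m+1=\dim U/U'\le|S(U)|=m+3$. So $m=2$, and for each of the three indices $j\in A'$ there is some $y\in U_j\setminus U'_j$. After subtracting a vector of $U'_j$, we may assume that $y$ has at most one non-zero coordinate in $A'$. If for some $j$ it has one, then its $U$-set has four elements and misses a point of $A'$, so $\wt(U)\ge3$. Otherwise the three sets $N\cup\{j\}$ are $U$-sets, and again $\wt(U)\ge3$. Both conclusions contradict $m=2$.
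\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $[\chi]\notin\Sigma^m(\PSO_n)$. Then $\wt(U(\chi))\le m$ by Theorem~\ref{thm:criterion}. By Proposition~\ref{prop:extremal}, either $U(\chi)=V[A]$ with $|A|=m+2$, or $\dim U(\chi)<m(m+2)$. Since $\chi\in U(\chi)$, we can take $Z$ to be the union of the spheres of the finitely many subspaces $U(\chi)$ of the second kind.

Now let $[\chi]\notin\Sigma^m(\PSA_n)$. Then $[\widehat\chi]\notin\Sigma^m(\PSO_{n+1})$ by Theorem~\ref{thm:retract}, so the same alternative holds for $U(\widehat\chi)$. Since $\widehat\chi$ kills every $\alpha_{i,n+1}$, we have $U(\widehat\chi)_{n+1}=0$. Thus $U(\widehat\chi)$ is a rational subspace of $\Hom(\PSA_n,\R)$. If it equals $V[A]$, then $n+1\notin A$ and $[\chi]\in\sphere_A$. We define $Z$ as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coabelian}]
The number $m$ is the largest integer with $m(m+2)\le c$. The bound on $c$ gives $m\le n-3$ for $\PSO_n$, and $m\le n-2$ for $\PSA_n$. If $K$ has rank $c$, then the characters killing $K$ form a non-zero subspace $K^\perp$ of codimension $c$.

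For the first assertion we may assume $m\ge1$. By Theorem~\ref{thm:main}(b), the characters outside $\Sigma^m(G)$ lie in finitely many rational subspaces of dimension at most $c$. For generic $K$, the space $K^\perp$ meets each of them trivially. Then $K$ is of type $\F_m$ by Theorem~\ref{thm:finiteness}.

If $m+1\le n-2$, then $K^\perp$ contains a character with class in $\sphere_A$ for any $A$ of size $m+3$, because $c<(m+1)(m+3)$. This class is outside $\Sigma^{m+1}(G;\Z)$ by Theorem~\ref{thm:main}(a). Otherwise $G=\PSA_n$ and $m+1=n-1$, so $\Sigma^{m+1}(G;\Z)$ is empty. Either way, $K$ is not of type $\FP_{m+1}$.
\end{proof}

\section{More on supports of characters}\label{sec:support}

Finally, we apply Theorem~\ref{thm:criterion} using only the columns of the character itself.

\begin{proof}[Proof of Theorem~\ref{thm:support}]
(a) First let $G=\PSO_n$, and put $U=\bigoplus_j\R\chi_j\subseteq U(\chi)$. The components of $U$ are the vertex sets of the non-trivial components of $\Gamma_\chi$. By Lemma~\ref{lem:connected} with $u=1$, a component of size $s$ carries a sequence of weight at least $\lfloor s/2\rfloor$. Concatenating these sequences gives $\wt(U(\chi))\ge\sum_l\lfloor s_l/2\rfloor$, and Theorem~\ref{thm:criterion} applies.

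For $G=\PSA_n$, the graph $\Gamma_{\widehat\chi}$ is obtained from $\Gamma_\chi$ by adding a vertex and some edges. This cannot decrease $\sum_l\lfloor s_l/2\rfloor$, so the claim follows from the first case and Theorem~\ref{thm:retract}.

(b) Put $t_l=\lfloor s_l/2\rfloor$, so $\sum_lt_l\le m$ by (a). A component with $s_l\ge2$ has at most $3t_l$ vertices, and accounts for at most $s_l(s_l-1)\le2t_l(2t_l+1)$ non-zero values. Summing over the components gives both bounds.

For optimality, let $A_l\subseteq[n]$ be disjoint sets of sizes $s_l\ge3$. Pick $z_l\in A_l$, and partition $A_l\setminus\{z_l\}$ into sets $I$ of size $2$, with at most one exception of size $3$. Then $\sum_I(|I|-1)=\lfloor s_l/2\rfloor$. Lemma~\ref{lem:split} provides split epimorphisms
\[
G\longrightarrow\prod_l\PSO_{A_l}\longrightarrow\prod_l\PSA_{A_l\setminus\{z_l\}}\longrightarrow\prod_I\PSA_I,
\]
where the last product runs over the parts of all the partitions. Let $\chi$ be the pullback of the character with value $1$ on all standard generators of the last group. For $j\in I\subseteq A_l$ we have $\chi(\alpha_{z_lj})=1-|I|\ne0$, so the non-trivial components of $\Gamma_\chi$ are the $A_l$. By Proposition~\ref{prop:outside}, $[\chi]\notin\Sigma^m(G;\Z)$ for $m=\sum_l\lfloor s_l/2\rfloor$. Taking $m$ sets of size $3$ shows that $3m$ is attained.
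\end{proof}

A matching in $\Gamma_\chi$ has at most $\sum_l\lfloor s_l/2\rfloor$ edges, so we obtain the following.

\begin{corollary}
Let $n\ge2m+2$. If a character $\chi$ of $\PSA_n$ is non-zero on each of $\alpha_{12},\alpha_{34},\dots,\alpha_{2m+1,2m+2}$, then $[\chi]\in\Sigma^m(\PSA_n)$.\qed
\end{corollary}

This answers \cite[Question~5.2(b)]{EZ25} for $n\ge2m+2$, with a set of $m+1$ generators. For $m=2$ it replaces the five generators of \cite[Proposition~5.3]{EZ25} by three.

\end{document}
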